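# The Hilbert-space axioms without simplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lack and Tobin characterised the dagger categories of real, complex and quaternionic Hilbert spaces. We show that their kernel axiom is redundant, and we determine all models of the remaining axioms when the generator is not assumed to be simple. The models are exactly the categories of self-dual inner product modules over an explicit class of ∗-rings. We also settle a conjecture of Di Meglio and Heunen on the hom-functor of a generator. The conjecture is false as stated, but becomes true when the generator is replaced by a sufficiently large orthogonal sum of copies of itself. No fixed number of copies suffices.

## 1. Introduction

We work in von Neumann–Bernays–Gödel set theory with global choice. Categories are locally small, and diagrams are small. We write $f^*$ for the dagger and call $f$ an *isometry* if $f^*f=1$. Morphisms $f,g$ are *orthogonal* if $f^*g=0$. A *dagger equivalence* is a full and faithful dagger functor that is surjective on objects up to unitary isomorphism.

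Consider the following axioms on a dagger category $\mathbf C$.

- **(B)** There is a zero object, and any two objects have a dagger biproduct.
- **(E)** Any parallel pair has an equalizer that is an isometry.
- **(K)** Every isometry is a kernel.
- **(C)** The wide subcategory of isometries has directed colimits.

We call $G$ a *generator* if every nonzero object receives a nonzero morphism from $G$. Under (B) and (E), this is equivalent to the usual requirement that $\mathbf C(G,-)$ be faithful (Section 5). A generator is *strong* if every morphism $a$ for which $\mathbf C(G,a)$ is bijective is invertible. We write $G^{(\lambda)}$ for the orthogonal sum of $\lambda$ copies of $G$.

### Previous results

Heunen and Kornell [HK] characterised $\mathbf{Hilb}_{\mathbb R}$ and $\mathbf{Hilb}_{\mathbb C}$ by these four axioms and an axiom about a tensor product. Lack and Tobin [LT] removed the tensor product: (B), (E), (K), (C) and a *simple* generator characterise $\mathbf{Hilb}_{\mathbb R}$, $\mathbf{Hilb}_{\mathbb C}$ and $\mathbf{Hilb}_{\mathbb H}$. Both proofs use Solèr's theorem; an approach avoiding it appears in [DH1].

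Paseka and Vetterlein [PV] characterised $\mathbf{Hilb}_{\mathbb C}$ by a different list, involving complements, normalisation and square roots instead of equalizers. They use a *dagger simple* object: a nonzero object into which every nonzero isometry is unitary. All these characterisations require some form of simplicity.

Di Meglio [D] studied the categories satisfying (B), (E) and (K). Di Meglio and Heunen [DH2] studied those that also satisfy (C), which they call *Hilbert ∗-categories*, and proved order-completeness properties of their hom-sets. Examples include unitary representations of a group and self-dual modules over a von Neumann algebra. They conjectured [DH2, §1.4] that, for every generator $G$ of such a category, $\mathbf C(G,-)$ is an equivalence onto the category of orthogonally complete inner product modules over $\operatorname{End}(G)$.

### New results

As in [D], an *ordered ∗-ring* is a unital ∗-ring in which $r^*r=0$ implies $r=0$, with a translation-invariant partial order on its self-adjoint elements such that $1\ge0$, and $a\ge0$ implies $r^*ar\ge0$. It is *symmetric* if every $a\ge1$ is invertible. It is *monotone complete* if every increasing net that is bounded above has a supremum.

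**Definition.** A unital ∗-ring $R$ is *complete* if $M_2(R)$ admits an order making it a symmetric, monotone complete ordered ∗-ring.

Examples are $\mathbb R$, $\mathbb C$, $\mathbb H$, all von Neumann algebras, and arbitrary ring products of these, such as $\mathbb C^{\mathbb N}$. We shall see that the induced order on $R$ is unique: the positive elements are the elements $r^*r$.

An *inner product module* is a right $R$-module $E$ with an $R$-valued Hermitian form, linear in the second variable, such that $|x|^2:=\langle x,x\rangle$ is positive and vanishes only at $x=0$. A linear map $T$ is a *contraction* if $|Tx|^2\le|x|^2$ for all $x$. We call $E$ *self-dual* if every contraction $E\to R$ has the form $\langle y,-\rangle$. For C\*-algebras this is Paschke's notion [P]. Let $\mathbf{Hilb}_R$ be the dagger category of self-dual modules and adjointable maps.

**Theorem 1.** *A dagger category satisfies (B), (E), (C) and has a generator if and only if it is dagger equivalent to $\mathbf{Hilb}_R$ for a complete ∗-ring $R$. More precisely, let $G$ be any generator of such a category $\mathbf C$.*

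*(a) The ring $R=\operatorname{End}(G)$ is complete. The dagger functor $\mathbf C(G,-):\mathbf C\to\mathbf{Hilb}_R$ is faithful, surjective on objects up to unitaries, and full on isometries. It is a dagger equivalence if and only if $G$ is strong.*

*(b) There is a cardinal $\kappa$ such that $G^{(\lambda)}$ is a strong generator for all $\lambda\ge\kappa$.*

**Theorem 2.** *For every infinite cardinal $\kappa$ there is a dagger category $\mathbf C_\kappa$ satisfying (B), (E), (C), with a generator $G$ such that no $G^{(\lambda)}$ with $1\le\lambda\le\kappa$ is strong. Moreover, two inequivalent Hilbert ∗-categories can have generators with the same endomorphism ∗-ring $\mathbb C^{\mathbb N}$. In particular, the conjecture of [DH2] is false.*

**Corollary 3.** *Let $\mathbf C$ be a dagger category.*

*(a) $\mathbf C$ is dagger equivalent to $\mathbf{Hilb}_M$, for a unital real C\*-algebra $M$ with $M_2(M)$ monotone complete, if and only if it satisfies (B), (E), (C) and has a generator whose endomorphisms are all finite sums of morphisms $u^*v$ with $u,v$ isometries.*

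*(b) $\mathbf C$ is dagger equivalent to $\mathbf{Hilb}_{\mathbb R}$, $\mathbf{Hilb}_{\mathbb C}$ or $\mathbf{Hilb}_{\mathbb H}$ if and only if it satisfies (B), (E), (C) and has a dagger simple generator.*

Corollary 3(b) is the theorem of [LT] with (K) deleted and simplicity weakened. In fact (K) follows from (B) and (E) alone (Lemma 4.1). We do not use Solèr's theorem.

## 2. Complete ∗-rings

Fix a complete ∗-ring $R$ and an order on $M_2(R)$ as in the definition. Declare $a\ge0$ in $R$ if $\operatorname{diag}(a,0)\ge0$. Then $R$ is a symmetric ordered ∗-ring. For positive $A\in M_2(R)$ and $a\in R$, we have $v^*Av\ge0$ for every column $v$ and $w^*aw\ge0$ for every row $w$. By symmetry $R$ is a $\mathbb Q$-algebra, and multiplication by positive rationals preserves the order.

We use four elementary facts. Here $a\ge0$, and $t>0$ is rational.

$$(r+s)^*a(r+s)\le(1+t)\,r^*ar+(1+t^{-1})\,s^*as.\tag{1}$$

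$$\text{If }\begin{pmatrix}u&z\\z^*&v\end{pmatrix}\ge0,\ u\le a\text{ and }a\text{ is invertible, then }z^*a^{-1}z\le v.\tag{2}$$

$$0\le(1+a)^{-1}a(1+a)^{-1}\le1.\tag{3}$$

$$1-rr^*=(1-rr^*)^2+r(1-r^*r)r^*.\tag{4}$$

For (1), expand $(tr-s)^*a(tr-s)$. For (2), compress by the column $(-a^{-1}z,1)^T$. For (3), use $a\le(1+a)^2$.

Write $a_\lambda\downarrow0$ for a decreasing net with infimum $0$. Put
$$\|r\|=\inf\{q\in\mathbb Q_{>0}:r^*r\le q^2\},\qquad R_b=\{r:\|r\|<\infty\}.$$
A unital *real C\*-algebra* is a real Banach ∗-algebra in which $\|r^*r\|=\|r\|^2$ and every $1+r^*r$ is invertible. Its self-adjoint elements have the usual functional calculus for continuous real functions [G].

**Lemma 2.1.**

*(a) $R$ is monotone complete, and $2^{-n}\downarrow0$.*

*(b) If $a_\lambda\downarrow0$ in $R$, then $r^*a_\lambda r\downarrow0$ for every $r$. If $A_\lambda\downarrow0$ in $M_2(R)$, then both diagonal entries decrease to $0$ in $R$.*

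*(c) $R_b$ is a real C\*-algebra, and every positive element of $R$ has the form $r^*r$.*

*(d) For every nonzero $a\ge0$ there is an $r$ such that $r^*ar$ is a nonzero projection.*

*Proof.* (a) For a bounded increasing net $(a_\lambda)$, let $S=\sup\operatorname{diag}(a_\lambda,0)$. With $D=\operatorname{diag}(1,2)$, the order automorphism $A\mapsto DAD$ fixes the net, so it fixes $S$. Thus $S=\operatorname{diag}(s,0)$, and $s=\sup a_\lambda$. The element $c=\inf2^{-n}$ satisfies $c=c/2$, so it is zero.

(b) In either ring, consider the elements $r$ for which $a\mapsto r^*ar$ preserves nets decreasing to $0$. They include the invertible elements, and by (1) they are closed under addition.

Every element of $R$ is a sum of invertibles. Indeed, if $k^*=-k$, then $1+k$ is invertible because $(1+k)(1-k)=1+k^*k$. If $h^*=h$, then
$$4h=\bigl(1+(h+1)^2\bigr)-\bigl(1+(h-1)^2\bigr).$$
The diagonal matrix units $\frac12(1\pm\operatorname{diag}(1,-1))$ are also sums of invertibles. Both assertions follow.

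(c) The function $\|\cdot\|$ is submultiplicative and $\mathbb Q$-homogeneous. It is subadditive by (1), ∗-invariant by (4), and definite by (a). If $h=h^*$ and $h^2\le q^2$, then $h\le q$, because
$$2q(q-h)=(q-h)^2+(q^2-h^2).$$
Taking $h=r^*r$ gives $\|r\|^2\le\|r^*r\|$, and hence equality. If $a\ge1$, then $a^2\ge1$, so $\|a^{-1}\|\le1$. Thus $1+r^*r$ is invertible in $R_b$ for $r\in R_b$.

To prove norm completeness, suppose that $\|r_n\|<\varepsilon_n=2^{-n}$. Then
$$A_n=\begin{pmatrix}\varepsilon_n&r_n\\r_n^*&\varepsilon_n\end{pmatrix}=\varepsilon_n^{-1}(\varepsilon_n,r_n)^*(\varepsilon_n,r_n)+\operatorname{diag}(0,\varepsilon_n-\varepsilon_n^{-1}r_n^*r_n)\ge0.$$
Replacing $r_n$ by $-r_n$ shows that $A_n\le2\varepsilon_n$. So $S=\sup_N\sum_{n\le N}A_n$ exists, and $0\le S-\sum_{n\le N}A_n\le2\varepsilon_N$. By (2),
$$\Bigl\|S_{12}-\sum_{n\le N}r_n\Bigr\|\le2\varepsilon_N.$$
Hence $R_b$ is norm complete. Rational scalar multiplication extends by continuity to $\mathbb R$, making $R_b$ a real C\*-algebra.

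If $0\le h\le1$, then $h-h^2=h(1-h)h+(1-h)h(1-h)\ge0$, so $\|h\|\le1$. Likewise $\|1-h\|\le1$. Thus $h$ has nonnegative spectrum and a self-adjoint square root. By (3), every positive element of $R$ is then of the form $r^*r$. In particular, the order on $R_b$ is its C\*-order.

(d) By (3) we may assume that $a\le1$. Choose $0<\varepsilon<\|a\|$, and put
$$c=(a-\varepsilon)_+\ne0,\qquad p=\sup_n c^{1/n}.$$
Then $c\le p\le1$. If $d=d^*\in R_b$ and $cd=0$, then $c^{1/n}d=0$ for all $n$. So $dpd=0$ by (b), and $pd=0$ by (c).

We have $0\le c(1-p)c\le c(1-c^{1/n})c$, and the right side tends to $0$ in norm. Hence $c(1-p)=0$. Taking $d=1-p$ shows that $p$ is a projection. Finally let $g=\max(a,\varepsilon)^{-1/2}$ and $d=1-gag$. Then $cd=0$, so $(gp)^*a(gp)=p$. ∎

## 3. The category $\mathbf{Hilb}_R$

This section extends to complete ∗-rings the method of bases and order convergence used for operator algebras by Paschke [P], Hamana [H] and Frank [F].

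In any inner product module, expanding $|x-y\langle y,x\rangle|^2\ge0$ gives
$$|\langle y,x\rangle|^2\le|x|^2\quad\text{whenever }|y|^2\le1.\tag{5}$$

Call a family $(e_i)$ *orthonormal* if its members are pairwise orthogonal and each $p_i=|e_i|^2$ is a projection. Then $e_ip_i=e_i$. The usual expansion gives Bessel's inequality $\sum_{i\in F}|\langle e_i,x\rangle|^2\le|x|^2$. Here and below, $F$ ranges over the finite subsets of the index set.

A *basis* is an orthonormal family to which no nonzero element is orthogonal. Every inner product module has a basis, by Zorn's lemma and Lemma 2.1(d).

For a family $p=(p_i)$ of projections, let $\ell^2(p)$ consist of the families $x=(x_i)$ with $x_i\in p_iR$ for which the sums $\sum_F|x_i|^2$ have an upper bound in $R$. This is a right module by (1). Let $\delta_i$ have entry $p_i$ at $i$ and $0$ elsewhere, and put $x_F=\sum_F\delta_ix_i$.

For $x,y\in\ell^2(p)$, the matrices $A_F=\sum_F(x_i,y_i)^*(x_i,y_i)$ increase. They are bounded above, since each summand is at most $2\operatorname{diag}(|x_i|^2,|y_i|^2)$. Define
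$$\langle x,y\rangle=\bigl(\sup\nolimits_FA_F\bigr)_{12}.\tag{6}$$

**Lemma 3.1.** *Formula (6) makes $\ell^2(p)$ a self-dual module, with $\langle\delta_i,x\rangle=x_i$ and $|x|^2=\sup_F\sum_F|x_i|^2$.*

*Proof.* Call a net $(z_F)$ *null* if there is a net $u_F\downarrow0$ such that $\begin{pmatrix}u_F&z_F\\z_F^*&u_F\end{pmatrix}\ge0$ for all large $F$. A net decreasing to $0$ is null. Null nets are closed under sums and the involution. They are also closed under right multiplication by $r$: conjugate by $\operatorname{diag}(1,r)$ and use $u_F+r^*u_Fr\downarrow0$.

A constant null net $z$ is zero. Indeed, for a large $F_0$ and $a=1+u_{F_0}$, (2) gives $z^*a^{-1}z\le u_F$ for all $F\supseteq F_0$. So $z^*a^{-1}z=0$, and $z=0$ by Lemma 2.1(c).

By Lemma 2.1(b), $\langle x,y\rangle$ is therefore the unique $z$ for which $z-\sum_Fx_i^*y_i$ is null. The inner product axioms and both formulas follow. In particular, $|x-x_F|^2\downarrow0$.

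Let $\varphi:\ell^2(p)\to R$ be a contraction, and put $y_i=\varphi(\delta_i)^*\in p_iR$. The element $c=\sum_F|y_i|^2$ equals both $\varphi(y_F)$ and $|y_F|^2$, so $c^2\le c$. Hence $1-c=(1-c)^2+(c-c^2)\ge0$. Thus $y\in\ell^2(p)$ and $|y|^2\le1$.

The map $\psi=\varphi-\langle y,-\rangle$ vanishes on every $x_F$. By (1) and (5), $|\psi(x)|^2\le4|x-x_F|^2\downarrow0$. So $\psi=0$. ∎

**Lemma 3.2.** *Let $(e_i)$ be an orthonormal family in a self-dual module $E$, with $p_i=|e_i|^2$. There is a unique adjointable $V:\ell^2(p)\to E$ with $V\delta_i=e_i$, and it is an isometry. If $(e_i)$ is a basis of $S^\perp$ for a subset $S\subseteq E$, then $V$ has image $S^\perp$. In particular, $E$ is unitarily isomorphic to some $\ell^2(p)$.*

*Proof.* Every contraction $W$ out of $E$ is adjointable. Indeed, $\langle y,W-\rangle$ is representable when $|y|^2\le1$, by (5). By (3), every $y$ is a right multiple of such an element.

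By Bessel's inequality, this applies to $W:E\to\ell^2(p)$, $Wx=(\langle e_i,x\rangle)_i$. Its adjoint $V$ satisfies $V\delta_i=e_i$. Any adjointable $T$ out of $\ell^2(p)$ is determined by the $T\delta_i$, because $(T^*x)_i=\langle T\delta_i,x\rangle$. This proves uniqueness. Since $V^*V\delta_i=\delta_i$, it also proves $V^*V=1$.

Suppose that $(e_i)$ is a basis of $S^\perp$. Then $V^*$ kills $S$, so $V$ maps into $S^\perp$. For $x\in S^\perp$, the element $x-VV^*x\in S^\perp$ is orthogonal to every $e_i$, so it is zero. ∎

An *orthogonal sum* $\bigoplus X_i$ in a dagger category is an object with pairwise orthogonal isometries $j_i:X_i\to\bigoplus X_i$ and the following property. For any pairwise orthogonal isometries $v_i:X_i\to Y$, there is a unique isometry $v$ with $vj_i=v_i$.

**Proposition 3.3.** *$\mathbf{Hilb}_R$ satisfies (B), (E), (C), and $R$ is a generator.*

*Proof.* Finite direct sums of self-dual modules are self-dual, which gives (B). The set on which $T$ and $T'$ agree is $(\operatorname{im}(T-T')^*)^\perp$, so Lemma 3.2 gives (E). Each $x\in E$ defines an adjointable map $r\mapsto xr$, so $R$ is a generator.

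By Lemma 3.2, orthogonal sums exist: write each summand as $\ell^2(p)$ and concatenate the families of projections.

For (C), it suffices to treat chains $(E_\alpha)_{\alpha<\lambda}$ indexed by ordinals [AR, 1.7]. By its universal property, a sum $\bigoplus_{\beta<\alpha}D_\beta$ is the colimit of its chain of partial sums $\bigoplus_{\beta\le\gamma}D_\beta$, $\gamma<\alpha$.

We identify the given chain recursively with a chain of partial sums. If this has been done below $\alpha$, there is an induced isometry $m:\bigoplus_{\beta<\alpha}D_\beta\to E_\alpha$. Put $D_\alpha=\ker m^*$. Then $E_\alpha\cong\bigoplus_{\beta\le\alpha}D_\beta$, compatibly with the earlier identifications. The required colimit is $\bigoplus_{\beta<\lambda}D_\beta$. ∎

This proves the "if" direction of Theorem 1.

## 4. Consequences of the axioms

Under (B), morphisms can be added, and the dagger is additive. Subtraction is not assumed.

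**Lemma 4.1.** *Axioms (B) and (E) imply that every morphism has an additive inverse, and they imply (K).*

*Proof.* Let $e$ be an isometric equalizer of $\pi_1$ and $\pi_2+\pi_3:X\oplus X\oplus X\to X$, and let $P=ee^*$. Write $(a,b,c)$ for the second row of $P$.

Taking adjoints in $\pi_1P=(\pi_2+\pi_3)P$ gives $a=b+c$. The columns $(1,1,0)^T$ and $(1,0,1)^T$ factor through $e$, so $P$ fixes them. This gives $a+b=1$ and $a+c=0$. Therefore
$$1+3c=(a+c)+(b+c)+c=a+c=0.$$
So every identity, and hence every morphism, has an additive inverse. An isometry $m$ is now a kernel of $1-mm^*$. ∎

From here through Section 6, $\mathbf C$ satisfies (B), (E), (C), and kernels are chosen to be isometries. Every projection $p$ splits as $mm^*$, with $m=\ker(1-p)$. In particular, every isometry $k$ has a *complement*: an isometry $m$ with $kk^*+mm^*=1$.

Given Lemma 4.1, the next three lemmas are essentially results of [D] and [DH2]. We include short proofs.

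**Lemma 4.2.**

*(a) If $f^*f=0$, then $f=0$.*

*(b) Every $f$ factors as $me$, with $m$ an isometry and $e$ epic.*

*(c) If $f^*f=g^*g$ and $f$ is epic, then $g=vf$ for an isometry $v$.*

*(d) $\operatorname{End}(X)$ is a symmetric ordered ∗-ring whose positive elements are the $f^*f$, where $f$ has domain $X$ and arbitrary codomain.*

*Proof.* Let $k=\ker f^*$.

(a) If $f^*f=0$, then $f=kk^*f=k(f^*k)^*=0$.

(b) Let $m$ be a complement of $k$, and put $e=m^*f$. Then $f=me$. If $he=0$, then $mh^*$ factors through $k$, so $h^*=m^*mh^*=0$.

(c) Factor $(f,g)^T=(m_1,m_2)^Te$ as in (b). Cancelling $e$ and $e^*$ gives $m_1^*m_1=m_2^*m_2$, and the sum of these is $1$. So $m_1$ is split monic. It is epic because $f$ is, and hence invertible. Take $v=m_2m_1^{-1}$.

(d) Biproducts show that the positive elements are closed under sums, and (a) gives antisymmetry. Factor $(1,f)^T=me$. Then $e$ is epic and split monic, so $1+f^*f=e^*e$ is invertible. ∎

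A morphism $f$ is a *contraction* if $f^*f\le1$. Contractions are closed under composition and, by the identity (4), under the dagger.

**Lemma 4.3.** *Orthogonal sums exist, and their injections $j_i$ are jointly epic. Given $x_i:A\to X_i$, there is a morphism $x:A\to\bigoplus X_i$ with $j_i^*x=x_i$ if and only if the sums $\sum_Fx_i^*x_i$ are bounded above. In that case $x$ is unique and $x^*x=\sup_F\sum_Fx_i^*x_i$.*

*Proof.* The directed colimit of the finite dagger biproducts is an orthogonal sum. Suppose that $fj_i=0$ for all $i$, and let $k=\ker f$. The $j_i$ factor through $k$, so there is an isometry $v$ with $kvj_i=j_i$. Uniqueness gives $kv=1$, so $f=0$. This proves joint epicness, and hence uniqueness of $x$.

If $x$ exists, then $x^*x$ bounds the finite sums, because $\sum_Fj_ij_i^*$ is a projection.

Conversely, let $b$ be any upper bound. Choose epimorphisms $h_F:A\to Y_F$ with $h_F^*h_F=b-\sum_Fx_i^*x_i$, and put
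$$Z_F=Y_F\oplus\bigoplus_{i\in F}X_i,\qquad z_F=\bigl(h_F,(x_i)_{i\in F}\bigr)^T:A\to Z_F.$$
For $F\subseteq F'$, Lemma 4.2(c) gives an isometry $Y_F\to Y_{F'}\oplus\bigoplus_{F'\setminus F}X_i$ carrying $h_F$ to $(h_{F'},(x_i)_{F'\setminus F})^T$. It extends to an isometry $Z_F\to Z_{F'}$ that carries $z_F$ to $z_{F'}$ and respects the injections of the $X_i$, $i\in F$. Since $z_F$ and these injections are jointly epic, the isometries form a directed diagram.

Its colimit $Z$ comes with a morphism $z:A\to Z$ and orthogonal isometries $u_i:X_i\to Z$ such that $z^*z=b$ and $u_i^*z=x_i$. Let $u:\bigoplus X_i\to Z$ be the induced isometry, and put $x=u^*z$. Then $j_i^*x=x_i$ and $x^*x\le b$. By uniqueness $x$ does not depend on $b$, so $x^*x$ is the least upper bound. ∎

In particular, self-adjoint contractions $h_i$ on the $X_i$ determine a self-adjoint contraction $h=\bigoplus h_i$ with $hj_i=j_ih_i$. To construct it, apply the lemma to the morphisms $h_ij_i^*$.

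**Lemma 4.4.** *Every $\operatorname{End}(X)$ is a complete ∗-ring.*

*Proof.* Since $M_2(\operatorname{End}X)=\operatorname{End}(X\oplus X)$, it suffices to show that every endomorphism ring is monotone complete. By Lemma 4.3, if the finite sums of positive elements $d_i$ are bounded above, they have a supremum $\sum d_i$.

Let $(a_\alpha)_{\alpha<\lambda}$ be a bounded increasing chain indexed by an ordinal. We may assume that $a_0\ge0$. Define recursively $d_\alpha=a_\alpha-\sum_{\beta<\alpha}d_\beta$. By induction these elements are defined and positive, and $a_\alpha=\sum_{\beta\le\alpha}d_\beta$. Hence $\sum_{\alpha<\lambda}d_\alpha=\sup a_\alpha$.

Every infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality (Iwamura's lemma [AR, 1.6]). The general case follows by induction on cardinality. ∎

## 5. Proof of Theorem 1(a)

Let $G$ be a generator, $R=\operatorname{End}(G)$ and $\Phi=\mathbf C(G,-)$. The ring $R$ is complete by Lemma 4.4. Each $\Phi X$ is an inner product module with $\langle x,y\rangle=x^*y$, and $\Phi(f^*)$ is adjoint to $\Phi(f)$.

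**Faithfulness.** Suppose that $\Phi f=0$, and let $m:Y\to X$ be a complement of $\ker f$. For every $y:G\to Y$, the morphism $my$ factors through $\ker f$, so $y=0$. Hence $Y$ is a zero object and $f=0$.

**Objects and isometries.** Given projections $p_i\in R$, split them as $m_im_i^*$ with isometries $m_i:G_i\to G$. Put $X_p=\bigoplus G_i$ and $e_i=j_im_i^*$. By Lemma 4.3, the map
$$\Phi X_p\to\ell^2(p),\qquad x\mapsto(e_i^*x)_i,$$
is a linear bijection, and it sends $e_i$ to $\delta_i$. Applying the same lemma to $(x,y):G\oplus G\to X_p$ and comparing with (6) shows that it preserves inner products. By Lemma 3.2, every self-dual module is therefore unitarily isomorphic to some $\Phi X_p$.

Let $(f_i)$ be an orthonormal family in $\Phi Y$ with $|f_i|^2=p_i$. The $f_im_i$ are orthogonal isometries, so they induce an isometry $t:X_p\to Y$ with $te_i=f_i$.

If $(f_i)$ is a basis, then $\ker t^*$ receives no nonzero morphism from $G$, so $t$ is unitary. Thus every object is unitarily isomorphic to some $X_p$, and $\Phi$ takes values in $\mathbf{Hilb}_R$.

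If $T:\Phi X_p\to\Phi Y$ is an isometry, take $f_i=Te_i$. Then $\Phi t=T$ by the uniqueness in Lemma 3.2. So $\Phi$ is full on isometries.

**Lemma 5.1.** *A generator $U$ is strong if every self-adjoint contraction $h$ for which $\mathbf C(U,h)$ is bijective is invertible.*

*Proof.* Suppose that $\mathbf C(U,a)$ is bijective. By faithfulness, $a$ is monic and epic. Put $w=1+a^*a$. Then $c=aw^{-1}$ is a contraction by (3). Let $h=(c^*c)^{1/2}$, which exists by Lemmas 2.1(c) and 4.4.

Since $c$ is monic, so is $h$. Being self-adjoint, $h$ is also epic. Lemma 4.2(c) gives $c=uh$ for an isometry $u$, which is epic and hence unitary. Thus $a=uhw$ with $u$ and $w$ invertible, and the hypothesis applies to $h$. ∎

**Fullness.** Suppose that $\Phi$ is full. If $h$ is self-adjoint and $\Phi h$ is bijective, then $(\Phi h)^{-1}$ is its own adjoint, so it lies in the image of $\Phi$. By faithfulness $h$ is invertible. Hence $G$ is strong by Lemma 5.1.

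Conversely, suppose that $G$ is strong, and let $T:\Phi X\to\Phi Y$ be adjointable. Its graph is
$$\{(-T^*y,y):y\in\Phi Y\}^\perp\subseteq\Phi(X\oplus Y).$$
By Lemma 3.2, the graph is the image of an isometry in $\mathbf{Hilb}_R$. By what we have proved, it is the image of $\Phi m$ for an isometry $m=(a,b)^T:Z\to X\oplus Y$. Then $\Phi a$ is bijective, so $a$ is invertible, and $T=\Phi(ba^{-1})$. This proves Theorem 1(a). ∎

## 6. Proof of Theorem 1(b)

We need a single object that detects the non-invertibility of every self-adjoint contraction. We decompose these contractions into cyclic pieces, of which there is only a set of types. The following analogue of Dickson's lemma then bounds the multiplicities that matter.

**Lemma 6.1.** *Let $I$ be a set and $\mathcal N$ a class of functions from $I$ to the cardinals. There is a cardinal $\theta$ such that, for every $\mu\in\mathcal N$, some $\nu\in\mathcal N$ satisfies $\nu(i)\le\min(\mu(i),\theta)$ for all $i$.*

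*Proof.* For a cardinal $\alpha$, consider the functions that are defined on a subset of $I$, have values at most $\alpha$, and extend to a member of $\mathcal N$. They form a set. So there is a least cardinal $\alpha'>\alpha$ such that each has an extension in $\mathcal N$ with values at most $\alpha'$.

Let $\rho>|I|$ be an infinite regular cardinal. Define $\theta_0=0$ and $\theta_{\xi+1}=\theta_\xi'$, taking suprema at limit ordinals. Put $\theta=\theta_\rho$.

Given $\mu\in\mathcal N$, let $S=\{i:\mu(i)<\theta\}$. By regularity, $\mu|_S$ is bounded by some $\theta_\xi$ with $\xi<\rho$. So some $\nu\in\mathcal N$ agrees with $\mu$ on $S$ and has all values at most $\theta_{\xi+1}<\theta$. Outside $S$ we have $\nu(i)<\theta\le\mu(i)$. ∎

Let $N=G^{(\aleph_0)}$, with injections $j_n$, $n\ge0$. A *pair* $(Z,h)$ is an object with a self-adjoint contraction. Call it *small* if there is an isometry $v:Z\to N$. A small pair is determined up to unitary equivalence by $(vv^*,vhv^*)\in\operatorname{End}(N)^2$. So the small pairs have a set of representatives $(Y_\tau,k_\tau)$, $\tau\in I$.

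**Lemma 6.2.** *Every pair $(Z,h)$ is an orthogonal sum of small pairs.*

*Proof.* Suppose that $Z\ne0$. By (3) there is a nonzero contraction $x:G\to Z$. Apply Lemma 4.3 to the morphisms $2^{-n}x^*h^n$ and take the adjoint. This gives $f:N\to Z$ with $fj_n=2^{-n}h^nx$. Factor $f=me$, with $m:Y\to Z$ an isometry and $e$ epic. Then $Y\ne0$.

Put $q=1-mm^*$. We have $qhfj_n=2qfj_{n+1}=0$ for all $n$. Hence $qhm=0$, and the self-adjoint morphism $h$ commutes with $mm^*$. By Lemma 2.1(c), $e^*e=r^*r$ for some $r\in\operatorname{End}(N)$. Lemma 4.2(c) then gives an isometry $Y\to N$. So $(Y,m^*hm)$ is a nonzero small summand of $(Z,h)$.

By Zorn's lemma, choose a maximal set of pairwise orthogonal nonzero projections $m_im_i^*$ that commute with $h$ and define small summands. The isometry $v$ induced by the $m_i$ satisfies $hv=v\bigoplus m_i^*hm_i$. So $h$ commutes with $vv^*$ and restricts to the complement of $v$. By the previous paragraph and maximality, this complement is zero. ∎

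For a function $\mu$ from $I$ to the cardinals, let $(Z_\mu,h_\mu)$ be the orthogonal sum containing $\mu(\tau)$ copies of $(Y_\tau,k_\tau)$ for each $\tau$. Apply Lemma 6.1 to
$$\mathcal N=\{\mu:h_\mu\text{ is not invertible}\},$$
and put $\kappa=\max(\theta,|I|,\aleph_0)$.

Let $\lambda\ge\kappa$ and $U=G^{(\lambda)}$. This is a generator, since $G$ is a retract of it. By Lemmas 5.1 and 6.2, it suffices to show that $\mathbf C(U,h_\mu)$ is not surjective when $\mu\in\mathcal N$.

Choose $\nu\in\mathcal N$ as in Lemma 6.1. Since $\nu\le\mu$, there is an isometry $m:Z_\nu\to Z_\mu$ with $h_\mu m=mh_\nu$. The object $Z_\nu$ has at most $\kappa$ summands, each of which embeds isometrically in $N$. So there is also an isometry $s:Z_\nu\to U$.

If $ms^*=h_\mu y$ for some $y:U\to Z_\mu$, then
$$1=m^*h_\mu ys=h_\nu\,m^*ys.$$
The self-adjoint morphism $h_\nu$ would then be invertible, contrary to $\nu\in\mathcal N$. This proves Theorem 1(b).

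Applying part (a) to $U$ gives $\mathbf C\simeq\mathbf{Hilb}_{\operatorname{End}(U)}$, which completes the proof of Theorem 1. ∎

## 7. The conjecture of Di Meglio and Heunen

**Proof of Theorem 2.** Let $\mathbf P$ be the product of countably many copies of $\mathbf{Hilb}_{\mathbb C}$. Its morphisms are arbitrary sequences of bounded operators, and it satisfies (B), (E), (C) componentwise.

The *rank* of an operator is the Hilbert dimension of the closure of its range. Let $\mathbf C_\kappa$ have the same objects as $\mathbf P$, and as morphisms the sequences
$$(b_n+k_n)_n\quad\text{with}\quad\sup_n\|b_n\|<\infty\quad\text{and}\quad\operatorname{rank}k_n\le\kappa\text{ for all }n.$$
These are closed under sums, composites and adjoints, and they include all isometries of $\mathbf P$. So $\mathbf C_\kappa$ inherits (B) and (C). It inherits (E) because the factorisation of $f$ through an isometric equalizer $m$ is $m^*f$.

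The object $G=(\mathbb C)_n$ is a generator of both categories. Let $U=G^{(\lambda)}=(\ell^2(\lambda))_n$, where $1\le\lambda\le\kappa$. Every $\mathbf P$-morphism out of $U$ lies in $\mathbf C_\kappa$. In particular, $\operatorname{End}(G)=\mathbb C^{\mathbb N}$ in both categories.

Take a Hilbert space $H$ with $\dim H>\kappa$, and let $d=(2^{-n}1_H)_n$. This morphism of $\mathbf C_\kappa$ is invertible in $\mathbf P$, so $\mathbf C_\kappa(U,d)=\mathbf P(U,d)$ is bijective. If $2^n1_H=b_n+k_n$ with $\operatorname{rank}k_n\le\kappa$, then $k_n$ has nonzero kernel, so $\|b_n\|\ge2^n$. Hence $d$ is not invertible in $\mathbf C_\kappa$, and $U$ is not strong there.

In $\mathbf P$, every generator $A$ is strong. Indeed, all components of $A$ are nonzero, so bijectivity of $\mathbf P(A,a)$ forces each $a_n$ to be bijective, and hence invertible.

Thus $\mathbf P$ and $\mathbf C_\kappa$ are inequivalent even as ordinary categories. Both are Hilbert ∗-categories by Lemma 4.1. The conjecture would make both equivalent to the same category of modules over $\mathbb C^{\mathbb N}$. ∎

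This refutation does not depend on how the modules or their morphisms are defined. To see that Theorem 1 repairs the conjecture, we compare the two classes of modules.

In [DH2], a module is *orthogonally complete* if, for each orthogonal family $(x_i)$ whose sums $\sum_F|x_i|^2$ are bounded above, there is an element $s$ with
$$\langle s,x_i\rangle=|x_i|^2\text{ for all }i,\qquad|s|^2=\sup\nolimits_F\sum\nolimits_F|x_i|^2.\tag{7}$$

**Proposition 7.1.** *Over a complete ∗-ring, an inner product module $E$ is self-dual if and only if it is orthogonally complete.*

*Proof.* Suppose that $E$ is self-dual. Regard the $x_i$ as morphisms $R\to E$ in $\mathbf{Hilb}_R$, and factor $x_i=m_ig_i$ by Lemma 4.2(b). The isometries $m_i$ are orthogonal, so they induce an isometry $m$ out of the orthogonal sum. Lemma 4.3 gives a morphism $g$ with components $g_i$, and $s=mg$ satisfies (7).

Conversely, suppose that $E$ is orthogonally complete. Choose a basis $(e_i)$, and let $W:E\to\ell^2(p)$ be the injective contraction $x\mapsto(\langle e_i,x\rangle)_i$. Given $y\in\ell^2(p)$, take $s$ as in (7) for $x_i=e_iy_i$. Then $|s|^2=|y|^2$, and
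$$|Ws-y_F|^2\le\Bigl|s-\sum\nolimits_Fe_iy_i\Bigr|^2=|y-y_F|^2\downarrow0.$$
By (1), $Ws=y$. So $W$ is bijective and preserves $|\cdot|^2$.

The form $B(x,x')=\langle Wx,Wx'\rangle-\langle x,x'\rangle$ vanishes on the diagonal, so all its values are skew-adjoint. For $b=B(x,x')$, the element $bb^*=B(x,x'b^*)$ is both skew-adjoint and self-adjoint. Hence $b=0$, and $W$ is unitary. Lemma 3.1 now applies. ∎

Thus, with adjointable maps as morphisms, the conjectured equivalence holds precisely for the strong generators. Every Hilbert ∗-category with a generator has a strong one.

## 8. Proof of Corollary 3

(a) A morphism $f$ is a contraction exactly when it equals $u^*v$ for isometries $u,v$. Indeed, if $1-f^*f=g^*g$, take $v=(f,g)^T$ and $u=(1,0)^T$. So the condition on the generator $G$ says that $R=\operatorname{End}(G)$ equals $R_b$. Necessity now follows from Proposition 3.3.

For sufficiency, $R=R_b$ is a real C\*-algebra with $M_2(R)$ monotone complete. By Theorem 1(a), it remains to show that $G$ is strong.

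Let $h$ be a self-adjoint contraction on $Z$ with $\Phi h$ bijective. Every $x:G\to Z$ has $x^*x\in R_b$. Hence $\Phi Z$, with norm $\|x^*x\|^{1/2}$, is a corner of the real C\*-algebra $\operatorname{End}(G\oplus Z)_b$, and so it is a Banach space. The open mapping theorem gives a rational $\delta>0$ with $\|hx\|\ge\delta\|x\|$ for all $x\in\Phi Z$.

Suppose that $0$ lies in the spectrum of $h$ in $\operatorname{End}(Z)_b$. Choose a continuous real function $g$ with $g(0)=1$ that vanishes outside $[-\delta/2,\delta/2]$. Then $g(h)\ne0$, so $x=g(h)z\ne0$ for some $z\in\Phi Z$. But $|hx|^2\le(\delta/2)^2|x|^2$, a contradiction. So $h$ is invertible, and $G$ is strong by Lemma 5.1.

(b) Over $\mathbb R$, $\mathbb C$ or $\mathbb H$, the self-dual modules are the Hilbert spaces and the adjointable maps are the bounded linear maps. Necessity is therefore clear.

Conversely, let $G$ be a dagger simple generator. Every nonzero endomorphism of $G$ has zero kernel, so $R$ has no zero divisors. By functional calculus, every self-adjoint element of $R_b$ has one-point spectrum, and so is a real scalar. Applying this to $(1+r^*r)^{-1}$ shows that $R=R_b$. By the proof of (a), $\mathbf C\simeq\mathbf{Hilb}_R$.

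For $r\ne0$, the elements $r^*r$ and $rr^*$ are nonzero reals, so $R$ is a real division algebra. Every $r$ satisfies the real quadratic equation
$$r^2-(r+r^*)r+r^*r=0.$$
By Frobenius' theorem, an algebraic real division algebra is $\mathbb R$, $\mathbb C$ or $\mathbb H$ [L, (13.12)]. For nonreal $r$, the displayed quadratic is the minimal polynomial of $r$, so $r^*$ is the usual conjugate. ∎

## References

- [AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- [D] M. Di Meglio, *Pre-Hilbert ∗-categories: The Hilbert-space analogue of abelian categories*, arXiv:2312.02883.
- [DH1] M. Di Meglio and C. Heunen, *Dagger categories and the complex numbers: Axioms for the category of finite-dimensional Hilbert spaces and linear contractions*, arXiv:2401.06584.
- [DH2] M. Di Meglio and C. Heunen, *Hilbert ∗-categories: Where limits in analysis and category theory meet*, arXiv:2505.17432.
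- [F] M. Frank, *Hilbert C\*-modules over monotone complete C\*-algebras*, arXiv:funct-an/9408004.
- [G] K. R. Goodearl, *Notes on Real and Complex C\*-Algebras*, Shiva, 1982.
- [H] M. Hamana, *Modules over monotone complete C\*-algebras*, Internat. J. Math. 3 (1992).
- [HK] C. Heunen and A. Kornell, *Axioms for the category of Hilbert spaces*, Proc. Natl. Acad. Sci. USA 119 (2022); arXiv:2109.07418.
- [L] T. Y. Lam, *A First Course in Noncommutative Rings*, 2nd ed., Springer, 2001.
- [LT] S. Lack and S. Tobin, *A characterisation for the category of Hilbert spaces*, Appl. Categ. Structures (2025); arXiv:2412.03776.
- [P] W. L. Paschke, *Inner product modules over B\*-algebras*, Trans. Amer. Math. Soc. 182 (1973).
- [PV] J. Paseka and T. Vetterlein, *Axiomatising the dagger category of complex Hilbert spaces*, arXiv:2511.15410.
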